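\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[left=3cm,top=3cm,right=3cm]{geometry}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vbdry}{\partial^{\operatorname{vis}}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Fractional Hardy inequalities and visibility: a short proof]{A short proof of the fractional Hardy inequality\\ under visibility of the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short and elementary proof of the theorem of Ihnatsyeva,
Lehrb\"ack, Tuominen and V\"ah\"akangas that an open set with a uniformly
large visual boundary admits a fractional Hardy inequality. The proof
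consists of integrating the triangle inequality against a truncated
Gagliardo kernel. It works for all $0<p<\infty$, gives an explicit
constant, and extends to weighted inequalities.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the fractional $(s,p)$-Hardy inequality
\begin{equation}\label{e.hardy}
\int_G \frac{|u(x)|^p}{d(x)^{sp}}\,dx
\le C\int_G\int_G \frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}\,dy\,dx\,,
\end{equation}
where $G\subsetneq\R^n$ is open, $d(x)=\dist(x,\partial G)$, $0<s<1$ and
$0<p<\infty$. The set $G$ \emph{admits an $(s,p)$-Hardy inequality} if
one constant $C$ serves in~\eqref{e.hardy} for all $u\in C_0^\infty(G)$.

Dyda~\cite{Dyda} showed that bounded Lipschitz domains have this property
exactly when $sp>1$. For rough sets, Ihnatsyeva, Lehrb\"ack, Tuominen and
V\"ah\"akangas~\cite{ILTV} found that a fat boundary is not enough. Their
main result, \cite[Theorem~4.1]{ILTV}, asks instead for thickness of the
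\emph{visual boundary} $\vbdry_{x,c}G$ of Koskela and
Lehrb\"ack~\cite{KL}, that is, of the part of $\partial G$ which is
accessible from $x$ along John curves. It states that $G$ admits an
$(s,p)$-Hardy inequality if $1<p<\infty$, $0<n-sp<\lambda\le n$, and
\[
\Ha^\lambda_\infty\big(\vbdry_{x,c}G\big)\ge C_0\,d(x)^\lambda
\qquad\text{for all } x\in G\,.
\]
The proof in~\cite{ILTV} runs an infinite chain of Whitney cubes to each
visible point, selects a cube of large energy from each chain, and applies
the $5r$-covering lemma. The resulting estimate is combined with a
fractional Sobolev--Poincar\'e inequality for auxiliary exponents and with
the maximal function theorem in $\R^{2n}$.

Our purpose is to prove the theorem, in Theorem~\ref{t.main} below, with
none of these tools. We integrate the inequality
\begin{equation}\label{e.triangle}
2^{-p}|u(x)|^p\le |u(x)-u(y)|^p+|u(y)|^p
\end{equation}
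against $|x-y|^{-n-sp}$ over the pairs $(x,y)\in G\times G$ for which
$d(y)<\eps|x-y|$. If $H$ denotes the left-hand side of~\eqref{e.hardy},
then in every open set the last term contributes at most a constant times
$\eps^{sp}H$. By a count of disjoint balls, visibility forces the term on
the left to contribute at least a constant times $\eps^{n-\lambda}H$.
Since $n-\lambda<sp$, the last term is absorbed when $\eps$ is small. The
argument is self-contained, and it also yields the following weighted form
of the theorem.

\begin{corollary}\label{c.weighted}
Let $0<s<1$, $0<p<\infty$, $0<\lambda\le n$ and $\beta<sp-n+\lambda$.
If $G$ satisfies the above visual boundary condition with exponent
$\lambda$, then there is $C>0$ such that, for all $u\in C_0^\infty(G)$,
\[
\int_G \frac{|u(x)|^p}{d(x)^{sp}}\,d(x)^\beta\,dx
\le C\int_G\int_G \frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}\,d(x)^\beta\,dy\,dx\,.
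\]
\end{corollary}

The closest earlier arguments are those of Dyda~\cite{Dyda} and of Dyda
and V\"ah\"akangas~\cite{DV}, and we take two ideas from them. The first is
to compare $u(x)$ with the values of $u$ at points much closer to the
boundary, and then to absorb; see~\cite{Dyda} and \cite[\S3]{DV}. The second
is to produce many such points by placing an interior ball next to each
point of a separated subset of the boundary, as is done for plump sets
in~\cite[\S4]{DV}. Weights and all exponents $p>0$ are allowed
in~\cite{DV} as well. However, it is noted in the introductions of
both~\cite{DV} and~\cite{ILTV} that the visibility theorem covers sets,
such as domains with outward cusps, to which the results of~\cite{DV} do
not directly apply. On the half-line, integrating~\eqref{e.triangle} and
absorbing one term is a known device, for which we claim no novelty; cf.\
the survey~\cite{Mironescu}.

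We add two observations to these ideas. Interior balls are needed only at
the visible points, where the John curves supply them. Moreover, the
truncation $d(y)<\eps|x-y|$ reduces the absorption to a single integral in
polar coordinates. This integral takes the place of the families of Whitney
cubes, the overlap count, and the exceptional set depending on $u$ which
are used in~\cite{DV}.

Later work on fractional Hardy inequalities under dimensional or
capacitary assumptions includes~\cite{CFXYYZ,DLV,IMV}. There the energy is
taken over the whole space, or over balls which meet the complement, and
not over $G\times G$ as in~\eqref{e.hardy}. Visibility along straight
segments is examined in~\cite{AA}.

The paper is organized as follows. Section~\ref{s.notation} contains the
definitions, and Section~\ref{s.main} the statement and the complete proof
of the main theorem. In Section~\ref{s.applications} we apply the same
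argument under a weaker hypothesis and deduce Corollary~\ref{c.weighted}.

\section{Notation and preliminaries}\label{s.notation}

\subsection{Basic notation and Hausdorff content}
Throughout, $G$ is a non-empty proper open subset of $\R^n$, $n\ge1$.
Balls $B(x,r)$ are open, $|E|$ is the Lebesgue measure of $E$, and
$\omega_n=|B(0,1)|$. For $\lambda>0$, the \emph{Hausdorff content}
$\Ha^\lambda_\infty(E)$ is the infimum of $\sum_i r_i^\lambda$ over all
finite or countable covers of $E$ by balls $B(x_i,r_i)$.

\subsection{John domains and visual boundary}
Let $c\ge1$. A domain $U$ is a \emph{$c$-John domain with center $x$} if
each $z\in U$ is joined to $x$ by a curve $\gamma\colon[0,\ell]\to U$,
parameterized by arc length with $\gamma(0)=z$ and $\gamma(\ell)=x$, along
which $\dist(\gamma(t),\partial U)\ge t/c$. For $x\in G$, let $G_{x,c}$ be
the union of all $c$-John domains $U\subset G$ with center $x$. As
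in~\cite{ILTV,KL}, the \emph{visual boundary} near $x$ is
\[
\vbdry_{x,c}G=\partial G\cap\partial G_{x,c}\,.
\]

Thus each $z\in G_{x,c}$ is joined to $x$ by a curve $\gamma$,
parameterized by arc length, such that
\begin{equation}\label{e.john}
B(\gamma(t),t/c)\subset G_{x,c}\subset G\qquad\text{for } 0<t\le\ell\,.
\end{equation}
The choice $t=\ell$ gives $\ell\le c\,d(x)$, and hence
\begin{equation}\label{e.bounded}
|x-z|\le c\,d(x)\qquad\text{for all } z\in G_{x,c}\,.
\end{equation}

\section{Main Theorem}\label{s.main}

For $p>1$ and $sp<n$, the following statement is~\cite[Theorem~4.1]{ILTV}.

\begin{theorem}\label{t.main}
Let $0<s<1$, $0<p<\infty$ and $\max\{0,n-sp\}<\lambda\le n$. Suppose that
there are $C_0>0$ and $c\ge1$ such that the open set $G\subsetneq\R^n$
satisfies
\begin{equation}\label{e.visible}
\Ha^\lambda_\infty\big(\vbdry_{x,c}G\big)\ge C_0\,d(x)^\lambda
\qquad\text{for all } x\in G\,.
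\end{equation}
Then $G$ admits an $(s,p)$-Hardy inequality, with a constant depending only
on $n$, $s$, $p$, $\lambda$, $c$ and $C_0$.
\end{theorem}

For $0<\eps\le1$, define a Borel function on $G\times G$ by
\[
k_\eps(x,y)=
\begin{cases}
|x-y|^{-n-sp}\,, & \text{if } d(y)<\eps|x-y|\,;\\
0\,, & \text{otherwise}\,.
\end{cases}
\]
The proof compares the integrals of $k_\eps$ in its two variables. The
integral in $x$ involves no geometry: for each $y\in G$, polar coordinates
give
\begin{equation}\label{e.upper}
\int_G k_\eps(x,y)\,dx\le\int_{|h|>d(y)/\eps}\frac{dh}{|h|^{n+sp}}
=\frac{b\,\eps^{sp}}{d(y)^{sp}}\,,\qquad b=\frac{n\omega_n}{sp}\,.
\end{equation}
Visibility enters through the integral in $y$.

\begin{lemma}\label{l.lower}
If~\eqref{e.visible} holds, then for all $x\in G$ and $0<\eps\le1$,
\begin{equation}\label{e.lower}
\int_G k_\eps(x,y)\,dy\ge\frac{a\,\eps^{n-\lambda}}{d(x)^{sp}}\,,
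\qquad a=\frac{C_0\,\omega_n}{6^n c^{2n+sp}}\,.
\end{equation}
\end{lemma}

\begin{proof}
Put $r=\eps d(x)/6$. The set $\vbdry_{x,c}G$ is bounded
by~\eqref{e.bounded}, so it contains a maximal family $w_1,\dots,w_N$ of
points at mutual distances at least $6r$. The balls $B(w_i,6r)$ cover
$\vbdry_{x,c}G$. Hence $C_0\,d(x)^\lambda\le N(6r)^\lambda$, that is,
$N\ge C_0\,\eps^{-\lambda}$.

Choose $z_i\in G_{x,c}$ with $|z_i-w_i|<r$, and a curve $\gamma_i$ from
$z_i$ to $x$ as in~\eqref{e.john}. Its length is at least
$|x-z_i|>d(x)-r>r$, so the point $\gamma_i(r)$ is defined, and
$|\gamma_i(r)-w_i|<2r$. Therefore
\begin{equation}\label{e.ball}
B_i:=B(\gamma_i(r),r/c)\subset G_{x,c}\cap B(w_i,3r)\,,
\end{equation}
and in particular the balls $B_i$ are pairwise disjoint.
By~\eqref{e.ball} and~\eqref{e.bounded}, each $y\in B_i$ satisfies
\[
d(y)<3r=\eps d(x)/2\qquad\text{and}\qquad
d(x)/2\le d(x)-d(y)\le|x-y|\le c\,d(x)\,.
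\]
Thus $d(y)<\eps|x-y|$ and $k_\eps(x,y)\ge(c\,d(x))^{-n-sp}$. Integrating
over the $N$ balls, we obtain
\[
\int_G k_\eps(x,y)\,dy
\ge C_0\,\eps^{-\lambda}\cdot\omega_n\Big(\frac{\eps d(x)}{6c}\Big)^n
\cdot(c\,d(x))^{-n-sp}
=\frac{a\,\eps^{n-\lambda}}{d(x)^{sp}}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $u\in C_0^\infty(G)$. Then $H=\int_G|u(x)|^p\,d(x)^{-sp}\,dx$ is finite.
Inequality~\eqref{e.triangle} holds because one of $|u(x)-u(y)|$ and
$|u(y)|$ is at least $|u(x)|/2$. Multiply it by $k_\eps(x,y)$ and integrate
over $G\times G$. Using Tonelli's theorem, with~\eqref{e.lower} on the left
and~\eqref{e.upper} in the last term, we find that
\[
2^{-p}a\,\eps^{n-\lambda}H
\le\int_G\int_G\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}\,dy\,dx+b\,\eps^{sp}H\,.
\]
As $sp>n-\lambda$, we may fix $\eps\in(0,1]$ so that
$b\,\eps^{sp}\le2^{-p-1}a\,\eps^{n-\lambda}$. Subtracting the last term
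from both sides gives~\eqref{e.hardy} with
$C=2^{p+1}a^{-1}\eps^{\lambda-n}$.
\end{proof}

\begin{remark}
One may take $\eps=\min\{1,(2^{-p-1}a/b)^{1/(sp-n+\lambda)}\}$, which makes
the constant explicit. The assumption $u\in C_0^\infty(G)$ served only to
ensure that $H<\infty$, so~\eqref{e.hardy} holds for every measurable $u$
for which its left-hand side is finite.
\end{remark}

\section{Applications}\label{s.applications}

\subsection{Measure density in place of visibility}
The John curves were used above only to show that the visible points lie
near $x$ and that $G$ has a definite amount of measure around each of them.
We may take these two properties as the hypothesis. The resulting
inequality has the localized form which was obtained for plump sets
in~\cite{DV}.

\begin{theorem}\label{t.density}
Let $0<p<\infty$, $0<\lambda\le n$, $\eta>n-\lambda$, $L\ge1$ and
$C_0,\theta>0$. Suppose that for each $x\in G$ there is a set
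$V_x\subset\partial G\cap\overline{B(x,Ld(x))}$ such that
\begin{itemize}
\item[(1)] $\Ha^\lambda_\infty(V_x)\ge C_0\,d(x)^\lambda$;
\item[(2)] $|G\cap B(w,\rho)|\ge\theta\rho^n$ whenever $w\in V_x$ and
$0<\rho\le d(x)/2$.
\end{itemize}
Write $A(x)=\{y\in G: d(x)/2\le|x-y|\le(L+1)d(x)\}$. Then there is
$C=C(n,p,\lambda,\eta,L,C_0,\theta)$ such that
\[
\int_G\frac{|u(x)|^p}{d(x)^\eta}\,dx
\le C\int_G\int_{A(x)}\frac{|u(x)-u(y)|^p}{|x-y|^{n+\eta}}\,dy\,dx
\]
for every measurable $u$ for which the left-hand side is finite.
\end{theorem}

\begin{proof}
Replace $sp$ by $\eta>0$ throughout Section~\ref{s.main}, and set
$k_\eps(x,y)=0$ also when $y\notin A(x)$. Estimate~\eqref{e.upper} remains
true. In the proof of Lemma~\ref{l.lower}, choose the maximal family
$w_1,\dots,w_N$ in $V_x$, so that $N\ge C_0\,\eps^{-\lambda}$ by~(1), and
use the sets $G\cap B(w_i,3r)$ instead of the balls $B_i$. These sets are
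pairwise disjoint, and by~(2) each has measure at least
$\theta(\eps d(x)/2)^n$. Their points $y$ satisfy $d(y)<\eps d(x)/2$ and
belong to $A(x)$, whence $k_\eps(x,y)\ge((L+1)d(x))^{-n-\eta}$. This
proves~\eqref{e.lower} with $a=C_0\,\theta\,2^{-n}(L+1)^{-n-\eta}$. We now
integrate~\eqref{e.triangle} against $k_\eps$ and absorb as in the proof of
Theorem~\ref{t.main}, noting that only pairs with $y\in A(x)$ contribute.
\end{proof}

\begin{remark}
Condition~(2) cannot be omitted. Indeed, for $1<p<\infty$ and $0<sp\le1$,
there are planar open sets which admit no $(s,p)$-Hardy inequality,
although (1) holds with $V_x=\partial G\cap B(x,2d(x))$ and some
$\lambda>2-sp$; see~\cite[\S3 and \S5]{ILTV}.
\end{remark}

\subsection{Weighted inequalities}
It remains to deduce the corollary stated in the Introduction.

\begin{proof}[Proof of Corollary~\ref{c.weighted}]
We apply Theorem~\ref{t.density} with $\eta=sp-\beta>n-\lambda$ and
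$V_x=\vbdry_{x,c}G$. By~\eqref{e.bounded} we may take $L=c$, and (1) is our
assumption. The construction of the ball in~\eqref{e.ball}, with
$r=\rho/3$, applies at every $w\in V_x$ and gives~(2) with
$\theta=\omega_n(3c)^{-n}$. Finally, $|x-y|$ is comparable to $d(x)$ when
$y\in A(x)$, and hence for such pairs
$|x-y|^{-n-\eta}\le C(c,\beta)\,|x-y|^{-n-sp}\,d(x)^\beta$.
\end{proof}

\end{document}
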